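\documentclass[prd,onecolumn,notitlepage,amsmath,amssymb,nofootinbib,aps,10pt]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\grad}{\mathrm{grad}}
\DeclareMathOperator{\sinc}{sinc}
\allowdisplaybreaks

\begin{document}

\title{Gravitational phase shifts in atom interferometers beyond leading order:\\
An exact computational framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the general relativistic phase shift of single-photon atom interferometers to all orders in the launch and recoil velocities, and beyond linear order in the metric perturbation, within the semiclassical, short-pulse approximation. In an arbitrary spacetime, the phase shift equals the transition frequency times a signed sum of proper times, averaged over worldlines that interpolate between the two arms. At linear order, the phase shift of a gradiometer with any closed pulse sequence along its baseline is the integral of one component of the Riemann tensor against an explicit piecewise-linear weight. The quadratic and cubic orders are given, in any gauge, by quadratures along the unperturbed atom and photon paths. We apply these results to \textit{(i)} gravitational waves, \textit{(ii)} moving masses, for which the higher orders in the recoil can change a Newtonian noise template by an amount of order unity, and \textit{(iii)} a uniform gravity gradient, for which we solve the Mach-Zehnder interferometer in closed form to all orders in the curvature, the laser acceleration and the recoil.
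\end{abstract}

\maketitle

\section{Introduction}

Light-pulse atom interferometers (AIs) are among the most precise probes of gravity~\cite{Peters}. Two AIs driven by the same laser pulses form an atom gradiometer (AG), in which laser noise cancels even over a long baseline if the pulses drive single-photon transitions~\cite{Graham}. This is the principle of AION~\cite{AION}, MAGIS~\cite{MAGIS} and AEDGE~\cite{AEDGE}, which aim to detect gravitational waves (GWs) and dark matter.

These searches need accurate templates, both for the signals and for the Newtonian noise of nearby moving masses~\cite{Carlton}. Badurina, Du, Lee, Wang and Zurek~\cite{BDLWZ} obtained the AG phase shift for an arbitrary metric perturbation $h_{\mu\nu}$ as a gauge-invariant sum of Doppler, Shapiro and Einstein terms. Their result is of first order in $h$ and in the atom velocity $v$, and they left the extension in both parameters open. The omitted terms need not be small. After $n$ photon recoils of velocity $v_r$, the arms separate by $X\sim nv_rT$ in the interrogation time $T$, so the expansion parameter for a source at distance $b$ is $X/b$. In the two Newtonian noise examples of Ref.~\cite{BDLWZ}, this parameter is $0.28$ and $1.9$. Similarly, the $\cO(h^2)$ terms include the effect of the Earth's field on the distance between the atoms and the source.

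Several parts of this problem have been solved. In the non-relativistic theory, one can treat quadratic potentials exactly~\cite{Antoine} and general potentials perturbatively, for any arm separation~\cite{Storey,Ufrecht}. The covariant formalism of Ref.~\cite{Dimopoulos} and related approaches have been carried to finite order for particular metrics~\cite{Werner23,Roura,Niehof}, including GWs in terrestrial detectors~\cite{Werner26}. Light travel times, which involve no recoil, are known beyond linear order in $h$~\cite{LePoncin,Harte,Domenech}. Closest to our work, Swan and Hogan recently found phase shifts that are exact in $v$ in \emph{flat} spacetime~\cite{SH26}. They also expressed a different observable, the phase shear, as an integral of the curvature~\cite{SH25}. In the latter paper they remark that they know of no simple relation between the phase itself and the geometry, and of no exactly solvable AI in curved spacetime.

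In this work we extend the result of Ref.~\cite{BDLWZ} to all orders in $v$ and through third order in a general $h$. We treat each arm, together with the photons that it absorbs and emits, as a stationary point of one action. This gives a non-perturbative expression for the phase shift, Eq.~\eqref{eq:clock}. At linear order it relates the gradiometer phase shift directly to the curvature, Eq.~\eqref{eq:curvature}. At the next two orders it gives Eqs.~\eqref{eq:S2} and \eqref{eq:S3}, whose evaluation requires a number of steps linear in the number of pulses. It also yields an exact solution in curved spacetime, Eq.~\eqref{eq:exactMZ}, whose flat limit is the Mach-Zehnder formula of Ref.~\cite{SH26}.

Section~\ref{sec:framework} contains the general derivation. We treat an arbitrary spacetime in section~\ref{sec:exact}, the linear order in section~\ref{sec:linear}, and the higher orders in section~\ref{sec:nonlinear}. Section~\ref{sec:applications} presents the three applications and compares their limits with the literature. We conclude in section~\ref{sec:conclusions}. Supporting calculations are given in Appendices~\ref{app:sep}--\ref{app:gradient}.

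\section{Derivation of the Gradiometer Phase Shift to All Orders in the Atom Velocity}
\label{sec:framework}

We use the physical model of Refs.~\cite{BDLWZ,SH26,SH25}.\footnote{We set $\hbar=c=1$ and use the signature $(-,+,+,+)$. The sign of the phase shift follows Ref.~\cite{BDLWZ}. The metric is assumed to be smooth.} The atom has mass $m_o$ in its ground state and $m_*=m_o+\omega_a$ in its excited state. Between pulses it falls freely, and each component of its wavefunction has a semiclassical phase $S$ with momentum $p_\mu=\partial_\mu S$. Pulse $j$ is short and is emitted at an event $Z_j$, so that its front is the future light cone of $Z_j$. The lasers may follow arbitrary worldlines. The optical phase is constant on each front. It therefore cancels between the two AIs, and we omit it.

With the optical phase removed, $S$ is continuous across a front. The jump of $p_\mu$ is then normal to the front, which for a null surface means along its generator. If pulse $j$ changes the mass from $m_{j-1}$ to $m_j$, the two mass shells fix the size of the jump:
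\begin{equation}\label{eq:kick}
p_j-p_{j-1}=k_j\,,\qquad k_j^2=0\,,\qquad 2\,p_{j-1}\cdot k_j=m_{j-1}^2-m_j^2\,.
\end{equation}
The atom thus takes the resonant photon from the pulse. The vector $k_j$ is future-directed for absorption and past-directed for stimulated emission.

\subsection{Propagation phase shift in an arbitrary spacetime}
\label{sec:exact}

An arm starts at the release event $P_0$, meets the pulses at $P_1,\dots,P_N$, and ends at the detection event $P_{N+1}$. The segment from $P_j$ to $P_{j+1}$ has mass $m_j$ and proper time $\tau_j$. The right ($\cR$) and left ($\cL$) arms share $P_0$ and $P_{N+1}$, and the phase of the fringe at the detection event is
\begin{equation}\label{eq:phase}
\Delta\phi=S_\cL-S_\cR\,,\qquad S=-\sum_{j=0}^N m_j\tau_j\,.
\end{equation}
The initial and final momenta of the two arms may differ. No separation phase has to be added, since both waves are evaluated at the same event (see Appendix~\ref{app:sep}). The AG observable is $\Delta\phi_\grad=\Delta\phi|_{\mathrm{AI}_1}-\Delta\phi|_{\mathrm{AI}_2}$.

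To each arm we associate a tree graph. Its edges $e$ are the atom segments, oriented from $P_j$ to $P_{j+1}$, and the light rays, oriented from $Z_j$ to $P_j$. Its boundary consists of $P_0$, $P_{N+1}$ and the $Z_j$. For a quantity $f$ defined on the graph we write
\begin{equation}
[f]_\partial\equiv f(P_{N+1})-f(P_0)-\sum_j f(Z_j)\,.
\end{equation}
Now let each edge be an arbitrary curve $x(s)$, $s\in[0,1]$, carrying a real number $\mu_e$, and define
\begin{equation}\label{eq:action}
I=\sum_e\int_0^1 ds\left[\frac{\mu_e}{2}\,g_{\alpha\beta}\,\dot x^\alpha\dot x^\beta-\frac{m_e^2}{2\mu_e}\right],\qquad p^\alpha\equiv\mu_e\dot x^\alpha\,,
\end{equation}
where the mass term is absent on the rays. We vary $I$ with the boundary events fixed. Variation of the curves makes each edge a geodesic. Variation of $\mu_e$ gives $p^2=-m^2$ on atom segments and makes the rays null. Variation of $P_j$ gives $p_{j-1}+k_j-p_j=0$. The stationary points are therefore the solutions of Eq.~\eqref{eq:kick}. At such a point $\mu=m/\tau$ on the atom segments and the rays contribute nothing, so $I=S$.

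Suppose that the metric, the masses and the boundary events change, and that the stationary point follows smoothly. This excludes caustics. The induced change of the curves and of the $\mu_e$ then contributes only through the boundary, and
\begin{equation}\label{eq:variation}
\delta S=\frac12\sum_e\int_e\delta g_{\alpha\beta}\,p^\alpha dx^\beta-\sum_j\tau_j\,\delta m_j+[p\cdot\delta x]_\partial\,.
\end{equation}
This holds around any background and at any velocity. The line integral for a single geodesic is due to Refs.~\cite{Linet,Stodolsky}, and the role of momentum conservation in linking atomic and optical phases was stressed in Ref.~\cite{Jaekel}.

We first use the mass term, in the manner of the Hellmann-Feynman theorem. Suppose that both arms cross the fronts in the same order. Include in both graphs every pulse of the sequence, with $k_j=0$ if the pulse does not address that arm. The two arms then differ only in their masses, $m_j^\cR-m_j^\cL=\eta_j\omega_a$ with $\eta_j\in\{0,\pm1\}$. Let $\tau_j(\lambda)$ be the proper times of a fictitious arm with the same boundary events and with masses $m_j^\cL+\lambda\eta_j\omega_a$. Provided that this family meets no caustic and preserves the order of the fronts, integration of Eq.~\eqref{eq:variation} gives
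\begin{equation}\label{eq:clock}
\Delta\phi=\omega_a\int_0^1d\lambda\,\sum_j\eta_j\,\tau_j(\lambda)\,.
\end{equation}
This is exact in the metric and in the velocity, and the large terms $m_o\tau$ have cancelled identically. Replacing the average by its value at $\lambda=1/2$ gives an error of at most $(\omega_a/24)\max|\partial_\lambda^2\sum_j\eta_j\tau_j|$, which is of third order in $\omega_a$. Equation~\eqref{eq:clock} is thus an exact form of Roura's picture of the AI as a clock falling along the midpoint trajectory~\cite{Roura}.

The result of Ref.~\cite{BDLWZ} is the lowest order of Eq.~\eqref{eq:clock}. As $\omega_a/m_o\to0$, all the interpolating worldlines reduce to one geodesic. Take it to be that of an atom released at rest, with $\cO(h)$ displacement $\delta x(t)$ along the baseline. For a pulse traveling in the $\pm x$ direction, the null condition reads $dx/dt=\pm(1-\mathcal H_\pm)$, where $\mathcal H_\pm=\frac12(h_{00}\pm2h_{01}+h_{11})$. Hence
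\begin{equation}
\delta\tau_j=\delta t_{j+1}-\delta t_j-\frac12\int_{t_j}^{t_{j+1}}h_{00}\,dt\,,\qquad
\delta t_j=\pm\delta x(t_j)+\int_{Z_j}^{P_j}\mathcal H_\pm\,dt+(\delta Z_j^0\mp\delta Z_j^1)\,.
\end{equation}
The terms in $\delta x$, $\mathcal H_\pm$ and $h_{00}$ are the Doppler, Shapiro and Einstein delays. The last bracket cancels between the two AIs.

\subsection{Linear order: the gradiometer phase shift as a curvature integral}
\label{sec:linear}

We now set $g_{\alpha\beta}=\eta_{\alpha\beta}+h_{\alpha\beta}$. From here on, the graph of an arm contains only the pulses that address it. The unperturbed apparatus lies along the $x$ axis, with the lasers outside the region occupied by the atoms.

Define $x^\pm=t\pm x$ and $p^\pm=p^0\pm p^1$, so that $m^2=p^+p^-$. An outgoing pulse lies at constant $x^-$ and has $k_j=\kappa_jn_+$, where $n_\pm=(1,\pm1)$. By Eq.~\eqref{eq:kick}, it leaves $p^-$ unchanged and multiplies $p^+$ by $m_j^2/m_{j-1}^2$, wherever the atom is. An incoming pulse does the same with $+$ and $-$ exchanged. These are the light-cone kinematics of Ref.~\cite{SH26}.

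For a given launch momentum, an arm is therefore specified by two step functions $p^+(x^-)$ and $p^-(x^+)$, which jump by $2\kappa_j$ at the pulses. They define a continuous, piecewise-linear function on the whole $(t,x)$ plane,
\begin{equation}\label{eq:J}
J=\frac12\int^{x^+}p^-\,dx^+-\frac12\int^{x^-}p^+\,dx^-\,,\qquad dJ=p^0dx-p^1dt\,,
\end{equation}
where the lower limits are at the release event of the first cloud. The level sets of $J$ are tangent to $p$. Suppose that the two clouds are launched with the same velocity, at proper distance $L$ from each other, and that both meet the pulses in the prescribed order. The given arm is then the line $J=0$ in $\mathrm{AI}_1$ and the line $J=m_oL$ in $\mathrm{AI}_2$, and the $k_j$ are the same in both.

We call the sequence closed if $J_\cR=J_\cL$ after the last pulse, i.e.\ if the arms reunite in position and momentum in flat spacetime. For any closed sequence, we now show that
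\begin{equation}\label{eq:curvature}
\Delta\phi_\grad=\int dt\,dx\;W(t,x)\,R_{0101}(t,x)+\cO(h^2)\,,\qquad W=c(J_\cR)-c(J_\cL)\,,
\end{equation}
with no correction at any order in $v$. Here $c(J)=\min\{\max\{J,0\},m_oL\}$, and $R_{0101}=\frac12(2\partial_t\partial_xh_{01}-\partial_t^2h_{11}-\partial_x^2h_{00})$ is evaluated on the baseline.

We apply Eq.~\eqref{eq:variation} to the four arms. The boundary terms at $P_0$ and $P_{N+1}$ cancel between $\cR$ and $\cL$ by closure. Those at the $Z_j$ cancel between the AIs because the $k_j$ agree. The observable is thus independent of the $\cO(h)$ motion and timing of the lasers, and
\begin{equation}\label{eq:Th}
\Delta\phi_\grad=-\frac12\sum_e\epsilon_e\int_eh_{\alpha\beta}\,p^\alpha dx^\beta\equiv-\frac12\int dt\,dx\;T^{\alpha\beta}h_{\alpha\beta}\,.
\end{equation}
The sign $\epsilon_e$ is $+1$ on the right arm of $\mathrm{AI}_1$ and the left arm of $\mathrm{AI}_2$, and $-1$ on the other two. The rays to the two clouds overlap and cancel, except in the strip $0<J<m_oL$. This strip is crossed by incoming rays bound for $\mathrm{AI}_1$ and by outgoing rays bound for $\mathrm{AI}_2$. Hence $T=T_\cR-T_\cL$, where for each arm
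\begin{equation}\label{eq:T}
T_{\rm arm}^{\alpha\beta}=\big[\delta(J)-\delta(J-m_oL)\big]p^\alpha p^\beta
+c'(J)\Big[\sum_{\rm in}\kappa_j\,\delta(x^+-x_j^+)\,n_-^\alpha n_-^\beta-\sum_{\rm out}\kappa_j\,\delta(x^--x_j^-)\,n_+^\alpha n_+^\beta\Big].
\end{equation}

Introduce $\tilde\partial^\alpha=(\partial_x,-\partial_t)$. By Eq.~\eqref{eq:J}, $\tilde\partial^\alpha J=p^\alpha$. Since $\tilde\partial x^+=n_-$ and $\tilde\partial x^-=-n_+$, the last bracket of Eq.~\eqref{eq:T} equals $\tilde\partial^\alpha\tilde\partial^\beta J$. The first bracket is $c''(J)$. By the chain rule,
\begin{equation}\label{eq:Airy}
T^{\alpha\beta}=\tilde\partial^\alpha\tilde\partial^\beta W\,.
\end{equation}
In other words, $W$ is a spacetime version of the Airy-Maxwell stress function of a plane truss~\cite{Maxwell}. It vanishes before the first pulse, after the last pulse, and to either side of the atoms, so it has compact support. Two integrations by parts in Eq.~\eqref{eq:Th} give Eq.~\eqref{eq:curvature}.

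The linearized Riemann tensor is gauge invariant, so Eq.~\eqref{eq:curvature} is invariant point by point. It is the AG counterpart of the curvature form of the response of optical detectors~\cite{Koop}. Its derivative with respect to $L$ is $-m_o$ times the integral of $R_{0101}$ over the area enclosed by the arms of $\mathrm{AI}_2$, which is the linearized phase shear of Ref.~\cite{SH25}.

The response to a Fourier mode follows from the trace of Eq.~\eqref{eq:Airy}, to which the rays do not contribute. With $\psi=\omega t-qx$,
\begin{equation}\label{eq:Fourier}
\widetilde W(\omega,q)\equiv\int dt\,dx\,We^{\mi\psi}
=\frac{1}{\omega^2-q^2}\sum_{\text{atom segments}}\epsilon_e\,m_e\tau_e\,\sinc\Big(\frac{\Delta\psi_e}{2}\Big)\,e^{\mi\bar\psi_e}\,,
\end{equation}
where $\Delta\psi_e$ is the change of $\psi$ along a segment and $\bar\psi_e$ is its midpoint value. The poles at $\omega=\pm q$ are removable because $W$ has compact support.

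\subsubsection{Mach-Zehnder gradiometer}

The Mach-Zehnder (MZ) sequence has three outgoing pulses at $x^-=0,T,2T$. In the ground-state port, $p^+$ is raised by $2\kappa$ for $0<x^-<T$ on the right arm and for $T<x^-<2T$ on the left arm. The sequence is therefore closed. For launch rapidity $\theta_0$, the photon energy and the light travel time between the clouds are
\begin{equation}
\kappa=e^{\theta_0}\omega_a\Big(1+\frac{\omega_a}{2m_o}\Big)\,,\qquad L'=e^{\theta_0}L\,.
\end{equation}
We place the origin at the first interaction of $\mathrm{AI}_1$. As shown in Appendix~\ref{app:MZ}, Eq.~\eqref{eq:Fourier} sums to
\begin{equation}\label{eq:MZ}
\widetilde W^{\rm MZ}=-\kappa L'T^2\,\sinc\Big(\frac{(\omega-q)L'}{2}\Big)\sinc\Big(\frac{\Omega_oT}{2}\Big)\sinc\Big(\frac{\Omega_*T}{2}\Big)\,
e^{\frac{\mi}{2}[(\Omega_o+\Omega_*)T+(\omega-q)L']}\,.
\end{equation}
Here $\Omega_{o,*}=(\omega-qv_{o,*})/(1-v_{o,*})$, where $v_o=\tanh\theta_0$ and $v_*=\tanh[\theta_0+\ln(m_*/m_o)]$ are the velocities in the two states.

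\subsubsection{Large-momentum-transfer gradiometer}

In the large-momentum-transfer (LMT) sequence of Ref.~\cite{BDLWZ}, the right arm first receives $n$ pulses from alternating directions, with $n$ even. Each outgoing pulse multiplies $p^+$ by $m_*^2/m_o^2$, and each incoming pulse divides $p^-$ by this factor. A second train of $n$ pulses undoes these steps. The left arm receives the same two trains a time $T$ later, so that $p^\pm_\cL(x^\mp)=p^\pm_\cR(x^\mp-T)$. Both step functions return to their initial values, so the delay does not change their integrals over the full sequence. The sequence is thus closed for every $n$ and every launch velocity, and Eqs.~\eqref{eq:curvature} and \eqref{eq:Fourier} apply without approximation in $v$.

\subsection{Quadratic and cubic orders}
\label{sec:nonlinear}

The results of this section apply to each arm separately, and need neither closure nor equal launch velocities. Let $h$ be the full difference $g-\eta$. The displacements of the boundary events are set by the apparatus, and we count them as $\cO(h)$. We multiply $h$ and these displacements by a parameter $\varepsilon$ and expand $S=\sum_k\varepsilon^kS^{(k)}$. Below, $p$ and $\mu_e$ are unperturbed quantities, indices are moved with $\eta$, and $h(a,b)\equiv h_{\alpha\beta}a^\alpha b^\beta$. Each straight edge is parameterized by $\sigma=s/\mu_e$, so that $x'\equiv dx/d\sigma=p$. The symbol $\int d\sigma$ includes the sum over edges.

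Let $\xi^\alpha$, $\nu_e\mu_e$ and $w^\alpha$ be the first-order changes of $x^\alpha$, $\mu_e$ and $p^\alpha$. The first-order change of $p_\alpha$ is then $\pi=w+h\cdot p$. Linearizing the geodesic equation, the mass shell and the definition of $p$ gives
\begin{equation}\label{eq:lin}
\pi_\alpha'=\tfrac12\partial_\alpha h(p,p)\,,\qquad p\cdot\pi=\tfrac12h(p,p)\,,\qquad\xi'=w-\nu p\,.
\end{equation}
At each vertex $\xi$ is continuous and $\pi$ is conserved. On the boundary $\xi$ is prescribed.

Equation~\eqref{eq:variation} gives $dS/d\varepsilon$ at every $\varepsilon$. At $\varepsilon=0$ it gives $S^{(1)}=\frac12\int d\sigma\,h(p,p)+[p\cdot\xi]_\partial$, and one more derivative gives
\begin{equation}
2S^{(2)}=\frac12\int d\sigma\,\big[\xi\cdot\partial h(p,p)+h(w,p)+h(p,\xi')\big]+[\pi\cdot\xi]_\partial\,.
\end{equation}
The first term is $\int d\sigma\,\xi\cdot\pi'=[\pi\cdot\xi]_\partial-\int d\sigma\,\xi'\cdot\pi$, since the vertex terms cancel. After substituting $\xi'=w-\nu p$, the integrand becomes $-w\cdot(\pi-h\cdot p)+\nu[p\cdot\pi-\frac12h(p,p)]=-w\cdot w$. Therefore
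\begin{equation}\label{eq:S2}
S^{(2)}=-\frac12\int d\sigma\;w\cdot w+\big[(w+h\cdot p)\cdot\xi\big]_\partial\,.
\end{equation}
For one geodesic with fixed ends, this is equivalent to the known second-order expansion of the world function~\cite{LePoncin}. In an AI, however, the vertices move and the photon momenta adjust, which couples all the edges.

For an apparatus along the $x$ axis, the coupled problem can be solved explicitly (Appendix~\ref{app:deformation}). Let $\tilde p=(p^1,p^0,0,0)$, and let $\parallel$ denote components in the $(t,x)$ plane. On every edge, whether atom or photon,
\begin{equation}\label{eq:w}
w_\parallel=\chi\,\tilde p-\tfrac12(h\cdot p)_\parallel\,,\qquad
\chi=\chi_0+\hat\chi\,,\qquad
\hat\chi(x)=\frac12\int_{P_0}^{x}(\partial_xh_{0\beta}-\partial_th_{1\beta})\,dx^\beta\,.
\end{equation}
The integral follows the unique path in the tree, and the constant is
\begin{equation}\label{eq:chi0}
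\chi_0=\frac{1}{\sum_jm_j\tau_j}\left\{[\tilde p\cdot\xi]_\partial+\int d\sigma\,\Big[\tfrac12h(\tilde p,p)-m^2\hat\chi\Big]\right\}.
\end{equation}

The transverse components obey $w_\perp=\xi_\perp'$ and $\xi_\perp''=f_\perp\equiv\frac12\nabla_\perp h(p,p)-(h\cdot p)_\perp'$. They follow by quadrature from the vertex values $\xi_j\equiv\xi_\perp(P_j)$, which solve the tridiagonal system
\begin{equation}\label{eq:tri}
\frac{m_{j-1}}{\tau_{j-1}}(\xi_j-\xi_{j-1})+\frac{m_j}{\tau_j}(\xi_j-\xi_{j+1})+\frac{\kappa_j}{d_j}\big(\xi_j-\xi_\perp(Z_j)\big)=-\int d\sigma\,\Lambda_j\,f_\perp\,.
\end{equation}
Here $d_j$ is the distance from $Z_j$ to $P_j$. The weight $\Lambda_j$ is linear on each edge, equal to one at $P_j$, and zero at all other vertices and boundary events. The solution is unique if, for example,
\begin{equation}\label{eq:nocaustic}
\sum_{\kappa_j<0}\frac{|\kappa_j|}{d_j}\;\sum_{i}\frac{\tau_i}{m_i}<4\,.
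\end{equation}
This condition also guarantees the smooth dependence on $\varepsilon$ assumed above, for sufficiently small perturbations.

The cubic order needs no further equations, by the usual ``$2n+1$'' argument for variational principles~\cite{Gonze}. The exact graph and its first-order approximation have the same boundary events and differ by $\cO(\varepsilon^2)$. As $I$ is stationary on the former, their actions differ by $\cO(\varepsilon^4)$. We may therefore insert $x+\varepsilon\xi$ and $\mu_e(1+\varepsilon\nu_e)$ in Eq.~\eqref{eq:action} and read off
\begin{equation}\label{eq:S3}
\begin{aligned}
S^{(3)}=\int d\sigma\,\Big\{&\tfrac12h(\xi',\xi')+\xi\cdot\partial h(p,\xi')+\tfrac14(\xi\cdot\partial)^2h(p,p)\\
&+\nu\big[\tfrac12\xi'\cdot\xi'+h(p,\xi')+\tfrac12\xi\cdot\partial h(p,p)\big]+\tfrac12m^2\nu^3\Big\}\,,
\end{aligned}
\end{equation}
where $\partial$ acts only on $h_{\alpha\beta}$. The quantities $\xi_\parallel$ and $\nu$ are constructed in Appendix~\ref{app:deformation}. Together with Eq.~\eqref{eq:phase}, these expressions give the phase shift in any gauge, up to $\cO(h^4)$ corrections and with no expansion in $v$.

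\section{Applications}
\label{sec:applications}

We now apply the framework to the two scenarios studied in Ref.~\cite{BDLWZ}, and to a third that can be solved without expanding in the metric.

\subsection{Gravitational waves}

\subsubsection{Linear response}

For a GW traveling at an angle $\vartheta$ to the baseline, the transverse-traceless component along the baseline is $h_{11}=\mathrm{Re}\,[\hat he^{\mi\omega(t-x\cos\vartheta)}]$, and $R_{0101}=\frac12\omega^2h_{11}$. For any closed sequence,
\begin{equation}
\Delta\phi_\grad=\tfrac12\omega^2\,\mathrm{Re}\big[\hat h\,\widetilde W(\omega,\omega\cos\vartheta)\big]\,.
\end{equation}
For the MZ sequence with $\vartheta=\pi/2$, real $\hat h$ and $v_o,v_*\to0$, this becomes
\begin{equation}
\Delta\phi_\grad=-2\hat hL\omega_a\sinc\Big(\frac{\omega L}{2}\Big)\sin^2\Big(\frac{\omega T}{2}\Big)\cos\Big(\omega T+\frac{\omega L}{2}\Big)\,,
\end{equation}
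in agreement with Ref.~\cite{BDLWZ}, including the sign and the phase. At finite velocity, Eq.~\eqref{eq:MZ} shows that each double zero of $\sin^2(\omega T/2)$ is shifted by the launch velocity and split by the recoil. Since Eq.~\eqref{eq:MZ} holds for any $(\omega,q)$, it also covers the gravitational fields of seismic and acoustic waves. For these the relative shift is $v/c_s$, where $c_s=\omega/q\ll1$ is the phase velocity along the baseline.

\subsubsection{Quadratic response}

A plane wave provides an independent test of Eqs.~\eqref{eq:S2}--\eqref{eq:tri}. Take a diagonal perturbation with $h_{11}=h_+(t-z)$, any $h_{22}(t-z)$, and no other components. Let the laser and the atoms be at rest in these coordinates, a distance $d$ apart, and keep the leading order in $\omega_a/m_o$. On the atom segments $\chi$ and $\xi_\perp$ are $\cO(\omega_a/m_o)$, so only the rays contribute to $S^{(2)}$.

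Let $\langle\cdot\rangle$ be the average along a ray, and let $h_f$ be the value of $h_+$ at its end. Then $\chi=\frac12(h_f-h_+)$ and $w_z=-\frac12\kappa_j(h_+-\langle h_+\rangle)$ on the ray, so that
\begin{equation}
w\cdot w=\kappa_j^2\Big[-\tfrac12h_+(h_f-h_+)+\tfrac14h_+^2+\tfrac14\big(h_+-\langle h_+\rangle\big)^2\Big]\,.
\end{equation}
Since $d\sigma=dt/\kappa_j$, the ray contributes $\kappa_j\,\delta t$ to $S^{(1)}+S^{(2)}$, where
\begin{equation}\label{eq:delay}
\delta t=d\,\Big[\tfrac12\langle h_+\rangle+\tfrac18\langle h_+\rangle^2+\tfrac14h_f\langle h_+\rangle-\tfrac12\langle h_+^2\rangle\Big]\,.
\end{equation}

By Eq.~\eqref{eq:clock}, $\delta t$ must be the delay in the arrival of the pulse, which is known exactly~\cite{Harte}. The variable $t-z$ is an affine parameter on the ray, along which $x$ and $t+z$ advance at the rates $C_0/(1+h_+)$ and $C_0^2/(1+h_+)$ for some constant $C_0$. Eliminating $C_0$ gives
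\begin{equation}
d^2=(d+\delta t)\int_{t}^{t+d+\delta t}\frac{dt'}{1+h_+(t')}
\end{equation}
for emission at time $t$. The expansion of this relation through second order is precisely Eq.~\eqref{eq:delay}. The agreement requires both the in-plane and the transverse parts of $w$.

\subsection{Moving point mass}

A mass $M$ with constant four-velocity $u_s$ produces $h_{\alpha\beta}=(2GM/\rho)(\eta_{\alpha\beta}+2u_{s\alpha}u_{s\beta})$, where $\rho$ is the distance to the mass in its rest frame.\footnote{At first order in the source velocity this gives $h_{0i}=+4\Phi v_{s,i}$ with $\Phi=-GM/\rho$, as the harmonic gauge condition requires. Reference~\cite{BDLWZ} has the opposite sign, which affects only terms of relative order $v_s^2$ in its phase shift.} In that frame, let $E_e=-u_s\cdot p$ be the energy on edge $e$, let $\ell_e$ be its spatial length, and let $\rho_e$ and $\rho_e'$ be the distances of its two ends from the mass. Each integral in Eq.~\eqref{eq:Th} is then the potential of a uniform rod, and
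\begin{equation}\label{eq:mass}
\Delta\phi_\grad=-GM\sum_e\epsilon_e\,\frac{2E_e^2-m_e^2}{\mu_e\ell_e}\,\ln\frac{\rho_e+\rho_e'+\ell_e}{\rho_e+\rho_e'-\ell_e}+\cO(G^2)\,,
\end{equation}
with $\mu_e=m_j/\tau_j$ for atom segments and $\mu_e=\kappa_j/d_j$ for rays. This time-domain template holds for any closed sequence, any source velocity and any arm separation.

To see the size of the higher orders in $v$, consider the zero-frequency amplitude of the nearer AI, i.e.\ its phase shift integrated over the start time of the sequence. We take slow motion, in which case the atom segments dominate and Eq.~\eqref{eq:mass} reduces to the familiar $m_o\oint\Phi\,dt$~\cite{Storey}. As in Ref.~\cite{BDLWZ}, we neglect the launch velocity and the Earth's field. Let the source move perpendicular to the baseline with speed $v_s$. Let its impact parameter $b$ make an angle $\varphi$ with the recoil direction. Up to a constant, the time integral of the potential is
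\begin{equation}
\bar\Phi(x)=\frac{GM}{v_s}\ln(b^2-2bx\cos\varphi+x^2)\,.
\end{equation}

The right arm moves from $0$ to $X\simeq nv_r[T-(n-1)L]$, where $v_r=\omega_a/m_o$ and the lasers are next to the clouds. The left arm repeats this motion a time $T$ later. The amplitude is therefore $m_oT[\bar\Phi(X)-\bar\Phi(0)]$, whereas the $\cO(hv)$ result is $m_oTX\bar\Phi'(0)$. Their ratio is
\begin{equation}\label{eq:ratio}
\frac{\ln(1-2\zeta\cos\varphi+\zeta^2)}{-2\zeta\cos\varphi}\,,\qquad\zeta=\frac Xb\,.
\end{equation}

Table~\ref{tab} evaluates this ratio for the two configurations of Ref.~\cite{BDLWZ}. The correction is a few percent on the ground. In space it is of order unity, and it can reverse the sign of the amplitude. By comparison, the Einstein term retained in Ref.~\cite{BDLWZ} has relative size $v_sL/T<10^{-10}$ in both cases. A template that resolves the relativistic terms must therefore also keep the higher orders in the recoil, as Eq.~\eqref{eq:mass} does.

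\begin{table}[h]
\caption{The ratio in Eq.~\eqref{eq:ratio} for $^{87}$Sr ($v_r=6.58$~mm/s) and $b=100$~m. The two angles are the two orientations of an impact parameter at $45^\circ$ to the baseline.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $L$ & $T$ & $n$ & $X$ & $\varphi=45^\circ$ & $\varphi=135^\circ$\\ \hline
Terrestrial & $1$~km & $1.7$~s & $2500$ & $27.8$~m & $0.97$ & $0.98$\\
Space-based & $4.4\times10^7$~m & $150$~s & $250$ & $187$~m & $-0.23$ & $0.74$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Uniform gravity gradient}
\label{sec:gradient}

Finally, let the laser and the atoms move in a totally geodesic surface with metric
\begin{equation}\label{eq:metric}
ds^2=-F(r)\,du^2-2\,du\,dr\,,\qquad F(r)=1+2ar+\Gamma r^2\,.
\end{equation}
The laser sits at $r=0$ with proper acceleration $a$, and $u$ is its retarded proper time. The curvature is constant, $R_{0101}=\Gamma$ in an orthonormal frame. Such surfaces occur exactly in de Sitter and anti-de Sitter spacetimes. Equation~\eqref{eq:metric} also describes the vertical direction above a spherical Earth when the variation of the gravity gradient is neglected.

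Consider a MZ sequence with pulses at $u=0,T,2T$. The atom is released at $r_0$ on the first front and detected at $r_2$ on the last. Define
\begin{equation}\label{eq:BC}
\varpi^2=\Gamma-a^2\,,\qquad B=\frac{\sin\varpi T}{\varpi}\,,\qquad C=\frac{2(1-\cos\varpi T)}{\varpi^2}\,.
\end{equation}
Trigonometric functions of imaginary arguments are understood as hyperbolic ones. We show in Appendix~\ref{app:gradient} that the proper time from $(u,r)$ to $(u+T,r')$ is
\begin{equation}\label{eq:Q}
\tau(Q)=\frac{2}{\sqrt\Gamma}\arcsin\frac{\sqrt{\Gamma Q}}{2}\,,\qquad Q=C\,[1+a(r+r')+\Gamma rr']+2B\,(r'-r)\,.
\end{equation}

Each arm has one free variable, the position $r_1$ at which it meets the mirror pulse. The values $Q_1$ and $Q_2$ for its two segments are linear in $r_1$, with slopes $N_1$ and $-N_2$. We can therefore write $Q_1=N_1Y$ and $Q_2=N_2(D-Y)$, where $Y-r_1$ is a constant and
\begin{equation}
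\begin{gathered}
N_1=2B+C(a+\Gamma r_0)\,,\qquad N_2=2B-C(a+\Gamma r_2)\,,\\
D=\frac{C(1+ar_0)-2Br_0}{N_1}+\frac{C(1+ar_2)+2Br_2}{N_2}\,.
\end{gathered}
\end{equation}
We assume that $N_1,N_2>0$ and that both segments are timelike and free of conjugate points.

By section~\ref{sec:exact}, $m_1\tau_1+m_2\tau_2$ is stationary in $Y$. Since $d\tau/dQ=(4Q-\Gamma Q^2)^{-1/2}$, this condition gives the quadratic equation
\begin{equation}
m_2^2\left[\frac{Y}{N_1}-\frac{\Gamma Y^2}{4}\right]=m_1^2\left[\frac{D-Y}{N_2}-\frac{\Gamma(D-Y)^2}{4}\right].
\end{equation}
The root connected to $\Gamma=0$ is
\begin{equation}
Y=\frac{2A_0}{A_1+\sqrt{A_1^2+\Gamma(m_1^2-m_2^2)A_0}}\,,\qquad
A_0=m_1^2D\Big(\frac{1}{N_2}-\frac{\Gamma D}{4}\Big)\,,\qquad
A_1=\frac{m_2^2}{N_1}+\frac{m_1^2}{N_2}-\frac{\Gamma m_1^2D}{2}\,.
\end{equation}
The exact phase shift, apart from the optical phases, is thus
\begin{equation}\label{eq:exactMZ}
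\Delta\phi=\Psi(m_*,m_o)-\Psi(m_o,m_*)\,,\qquad
\Psi(m_1,m_2)=m_1\,\tau(N_1Y)+m_2\,\tau\big(N_2(D-Y)\big)\,.
\end{equation}
The gradiometer observable is the difference of two such expressions. We check Eq.~\eqref{eq:exactMZ} in two limits.

For $\Gamma=0$ we have $N_1=2(e^{aT}-1)/a$, $N_2=2(1-e^{-aT})/a$ and $\Psi^2=D(m_1^2N_1+m_2^2N_2)$. In the initial rest frame of the laser, the fronts are separated by $\Delta x^-_i=\frac12e^{-aT}N_i$. The conserved momentum of an arm is then $p^-=m_i\Delta x^-_i/\tau_i=e^{-aT}\Psi/(2D)$. Define the mean launch rapidity by $p^-_\cR+p^-_\cL=2m_oe^{-\theta_0}$. It follows that
\begin{equation}
\Delta\phi=\frac{\Psi_\cR^2-\Psi_\cL^2}{\Psi_\cR+\Psi_\cL}=e^{\theta_0}\omega_a\Big(1+\frac{\omega_a}{2m_o}\Big)\frac{(1-e^{-aT})^2}{a}\,,
\end{equation}
which is the exact flat-spacetime result of Ref.~\cite{SH26}.

For $\omega_a/m_o\to0$ at fixed $\Gamma$, Eq.~\eqref{eq:clock} gives $\Delta\phi=\omega_a(\tau_1-\tau_2)$. The stationarity condition becomes $\sin(\sqrt\Gamma\tau_1)/N_1=\sin(\sqrt\Gamma\tau_2)/N_2$, so that
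\begin{equation}
\Delta\phi=\frac{2\omega_a}{\sqrt\Gamma}\arctan\left[\frac{N_1-N_2}{N_1+N_2}\tan\frac{\sqrt\Gamma(\tau_1+\tau_2)}{2}\right].
\end{equation}
The non-relativistic limit of this expression is $\omega_a[\sec(\sqrt\Gamma T)-1](2a/\Gamma+r_0+r_2)$. Setting $r_2\simeq r_0+2v_0T-2aT^2$ for launch velocity $v_0$ and expanding to first order in $\Gamma$, we obtain $\omega_aT^2[a+\Gamma(r_0+v_0T-\frac{7}{12}aT^2)]$. This is the standard gravimeter formula~\cite{Peters}.

\section{Discussion \& Conclusions}
\label{sec:conclusions}

We have extended the gravitational phase shift of single-photon atom gradiometers from $\cO(hv)$ to all orders in $v$ and through $\cO(h^3)$. The Doppler, Shapiro and Einstein terms are the lowest order of an exact average of proper times. At linear order, a closed pulse sequence acts as a piecewise-linear window on the curvature along the baseline. The next two orders follow from quadratures along the unperturbed paths and one tridiagonal system. For a uniform gravity gradient, the MZ interferometer can be solved without any expansion.

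These results are exact only within the model of section~\ref{sec:framework}. We neglected wave corrections to the semiclassical phase, and we neglected finite pulse durations, which are treated non-relativistically in Ref.~\cite{Glick}. The curvature formula assumes closure and equal launch velocities. Without these assumptions, the boundary terms of Eq.~\eqref{eq:variation} must be kept. Beyond linear order, the phase shift depends on the displacements of the boundary events, and its transverse part depends on the shape of the optical fronts, which we took to be light cones. A model of a real instrument would also have to include collimated beams and an average over the atom cloud. We have not treated two-photon transitions.

The most immediate use of these results is in Newtonian noise subtraction, where the arm separation can be comparable to the distance to the source. Because Eq.~\eqref{eq:variation} holds around any background, it can also be evaluated on paths in the Earth's field, such as those of section~\ref{sec:gradient}. This gives the linear response of a terrestrial instrument with that field included to all orders.

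\appendix

\section{Relation to the separation phase}
\label{app:sep}

In the usual prescription~\cite{Dimopoulos}, both arms leave $P_0$ with the same momentum and end at different events. Take normal coordinates centered on the midpoint of these events, so that they lie at $\pm\Delta/2$, and regard $S_\cR$ and $S_\cL$ as functions of the endpoint. The sum of the propagation and separation phases is
\begin{equation}
\Delta\phi_{\rm usual}=S_\cL(-\Delta/2)-S_\cR(\Delta/2)+\tfrac12(p_\cR+p_\cL)\cdot\Delta\,,
\end{equation}
where $p_\cR=\partial S_\cR(\Delta/2)$ and $p_\cL=\partial S_\cL(-\Delta/2)$. A Taylor expansion gives
\begin{equation}
\Delta\phi_{\rm usual}=S_\cL(0)-S_\cR(0)+\tfrac18\Delta^\alpha\Delta^\beta\partial_\alpha\partial_\beta(S_\cR-S_\cL)+\cO(\Delta^3)\,.
\end{equation}
The separation phase is thus a linear extrapolation of the two waves to a common event, where Eq.~\eqref{eq:phase} evaluates them directly.

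For a closed sequence $\Delta=\cO(h)$, so the two definitions agree at linear order. The MZ and LMT sequences close for every launch velocity along the baseline. For them, $S_\cR-S_\cL$ is constant on the $(t,x)$ plane in flat spacetime. The agreement then extends to $\cO(h^2)$ whenever the arms do not separate transversely.

\section{First-order deformation of the atom and photon paths}
\label{app:deformation}

Since every $p$ lies in the $(t,x)$ plane, the in-plane and transverse parts of Eq.~\eqref{eq:lin} decouple. Define $\hat w=\pi-\frac12h\cdot p=w+\frac12h\cdot p$. The second of Eqs.~\eqref{eq:lin} states that $p\cdot\hat w=0$. Within the plane, the vectors orthogonal to $p$ are the multiples of $\tilde p$, even when $p$ is null. Hence $\hat w_\parallel=\chi\tilde p$ for some function $\chi$ on each edge.

Both $\pi$ and $h\cdot p$ are conserved at a vertex, and therefore so is $\hat w$. Denoting the values of $\chi$ on the three edges at $P_j$ by $\chi_{\rm out}$, $\chi_{\rm in}$ and $\chi_\gamma$, we have
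\begin{equation}
\chi_{\rm out}\,\tilde p_j-\chi_{\rm in}\,\tilde p_{j-1}=\chi_\gamma\,\tilde k_j=\chi_\gamma\,(\tilde p_j-\tilde p_{j-1})\,.
\end{equation}
The timelike vectors $p_j$ and $p_{j-1}$ differ by a nonzero null vector, so they are linearly independent. The three values thus coincide, and $\chi$ is continuous on the whole graph.

Along an edge, $\hat w_1=\chi p^0$, and the first of Eqs.~\eqref{eq:lin} gives
\begin{equation}
p^0\chi'=\tfrac12(\partial_1h_{\alpha\beta}-\partial_\alpha h_{1\beta})\,p^\alpha p^\beta=\tfrac12\,p^0\,(\partial_xh_{0\beta}-\partial_th_{1\beta})\,p^\beta\,.
\end{equation}
This proves Eq.~\eqref{eq:w}.

Next we contract the third of Eqs.~\eqref{eq:lin} with $\tilde p$. Using $\tilde p\cdot p=0$ and $\tilde p^2=m^2$, we find
\begin{equation}\label{eq:pxi}
(\tilde p\cdot\xi)'=m^2\chi-\tfrac12h(\tilde p,p)\,.
\end{equation}
When this is integrated over all edges, the vertex terms cancel because $\tilde p$ is conserved. The result is Eq.~\eqref{eq:chi0}.

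Conversely, given $\chi$, Eq.~\eqref{eq:pxi} constructs $\xi_\parallel$ one vertex at a time. Integration from $P_{j-1}$ gives $\tilde p_{j-1}\cdot\xi(P_j)$, and integration from $Z_j$ gives $\tilde k_j\cdot\xi(P_j)$. These two numbers determine $\xi_\parallel(P_j)$. The one remaining condition, on the last segment, is Eq.~\eqref{eq:chi0}. On each edge, the vector $\int_ew_\parallel\,d\sigma-\xi_\parallel(\text{end})+\xi_\parallel(\text{start})$ is then orthogonal to $\tilde p$. It therefore equals $\nu_ep/\mu_e$ for a unique $\nu_e$, and $\xi'=w-\nu p$ gives $\xi_\parallel$ along the edge. The in-plane problem thus has exactly one solution.

The transverse part of Eq.~\eqref{eq:lin} is $\xi_\perp''=f_\perp$. On an edge over which $\xi_\perp$ changes by $\Delta\xi_\perp$, this implies
\begin{equation}
w_\perp(\text{end})=\mu_e\Delta\xi_\perp+\int_es\,f_\perp\,d\sigma\,,\qquad
w_\perp(\text{start})=\mu_e\Delta\xi_\perp-\int_e(1-s)f_\perp\,d\sigma\,.
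\end{equation}
Conservation of $w_\perp$ at $P_j$ then gives Eq.~\eqref{eq:tri}. The quadratic form of this system is $K+\sum_j(\kappa_j/d_j)\xi_j^2$, where $K=\sum_j(m_j/\tau_j)(\xi_{j+1}-\xi_j)^2$ and $\xi_0=\xi_{N+1}=0$. The Cauchy-Schwarz inequality gives
\begin{equation}
4\xi_j^2\le\Big(\sum_i|\xi_{i+1}-\xi_i|\Big)^2\le K\sum_i\frac{\tau_i}{m_i}\,,
\end{equation}
so the form is positive definite under Eq.~\eqref{eq:nocaustic}.

The homogeneous linearized equations therefore have only the zero solution. Once each edge is taken to be the geodesic between its ends, $I$ is a function of the finitely many variables $P_j$ and $\mu_e$, and we have shown that its Hessian is invertible. The implicit function theorem then gives a locally unique stationary point that depends smoothly on $\varepsilon$.

\section{Derivation of the Mach-Zehnder response in the frequency domain}
\label{app:MZ}

Write $\psi=\alpha x^-+\beta x^+$, with $\alpha=(\omega+q)/2$ and $\beta=(\omega-q)/2$. Along a segment, $m\,d\tau=p^+dx^-$ and $d\psi/dx^-=\alpha+\beta p^+/p^-=\Omega$. The four segments of $\mathrm{AI}_1$ contribute
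\begin{equation}
\big(e^{\mi\Omega_oT}-1\big)\big(e^{\mi\Omega_*T}-1\big)\left[\frac{p_o^+}{\mi\Omega_o}-\frac{p_*^+}{\mi\Omega_*}\right]
=-2\mi\alpha\kappa T^2\sinc\Big(\frac{\Omega_oT}{2}\Big)\sinc\Big(\frac{\Omega_*T}{2}\Big)e^{\mi(\Omega_o+\Omega_*)T/2}
\end{equation}
to the sum in Eq.~\eqref{eq:Fourier}. Here we used $p_o^+\Omega_*-p_*^+\Omega_o=-2\alpha\kappa$, which holds because $p^-$ is constant. The second AI is the first one translated by $\Delta x^+=2m_oL/p^-=2L'$. Including it multiplies the sum by
\begin{equation}
1-e^{2\mi\beta L'}=-2\mi\beta L'\sinc(\beta L')\,e^{\mi\beta L'}\,.
\end{equation}
Division by $\omega^2-q^2=4\alpha\beta$ gives Eq.~\eqref{eq:MZ}.

\section{Proper time in a uniform gravity gradient}
\label{app:gradient}

We verify Eq.~\eqref{eq:Q}, treating $T=u'-u$ as a variable. Let $\delta=r'-r$, $\gamma=a+\Gamma r$, $F=F(r)$ and $\mathcal N=C\gamma+2B$, so that $Q=CF+\mathcal N\delta$. From the definitions,
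\begin{equation}
\begin{gathered}
\frac{dC}{dT}=2B\,,\qquad\frac{dB}{dT}=1-\frac{\varpi^2C}{2}\,,\qquad4B^2=4C-\varpi^2C^2\,,\\
\Gamma F=\gamma^2+\varpi^2\,,\qquad F(r')=F+2\gamma\delta+\Gamma\delta^2\,.
\end{gathered}
\end{equation}
The nonzero components of the inverse metric at the final event are $g^{ur}=-1$ and $g^{rr}=F(r')$. Therefore
\begin{equation}
\begin{aligned}
g^{\alpha\beta}\partial_\alpha Q\,\partial_\beta Q
&=F(r')\,\mathcal N^2-2\mathcal N\,\partial_TQ\\
&=F(C^2\gamma^2-4B^2)+2\mathcal N\delta\,(C\gamma^2+C\varpi^2-2)+\Gamma\mathcal N^2\delta^2\\
&=\Gamma Q^2-4Q\,.
\end{aligned}
\end{equation}
Since $(dQ/d\tau)^2=4Q-\Gamma Q^2$, the function $\tau(Q)$ satisfies $g^{\alpha\beta}\partial_\alpha\tau\,\partial_\beta\tau=-1$. Its gradient lines are thus geodesics, along which it advances as proper time. Near the initial event, $Q=FT^2+2T\delta$ up to cubic terms, which is the squared proper interval. The gradient lines therefore issue from that event with $\tau=0$, and $\tau$ is the geodesic proper time as long as $Q>0$ and $\Gamma Q<4$.

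\begin{thebibliography}{99}

\bibitem{Peters} A.~Peters, K.~Y.~Chung and S.~Chu, Metrologia \textbf{38}, 25 (2001).

\bibitem{Graham} P.~W.~Graham, J.~M.~Hogan, M.~A.~Kasevich and S.~Rajendran, Phys. Rev. Lett. \textbf{110}, 171102 (2013).

\bibitem{AION} L.~Badurina \textit{et al.}, JCAP \textbf{05} (2020) 011.

\bibitem{MAGIS} M.~Abe \textit{et al.}, Quantum Sci. Technol. \textbf{6}, 044003 (2021).

\bibitem{AEDGE} Y.~A.~El-Neaj \textit{et al.}, EPJ Quantum Technol. \textbf{7}, 6 (2020).

\bibitem{Carlton} J.~Carlton and C.~McCabe, Phys. Rev. D \textbf{108}, 123004 (2023).

\bibitem{BDLWZ} L.~Badurina, Y.~Du, V.~S.~H.~Lee, Y.~Wang and K.~M.~Zurek, \textit{Signatures of linearized gravity in atom interferometers: A simplified computational framework}, arXiv:2409.03828.

\bibitem{Antoine} C.~Antoine and C.~J.~Bord\'e, J. Opt. B \textbf{5}, S199 (2003).

\bibitem{Storey} P.~Storey and C.~Cohen-Tannoudji, J. Phys. II France \textbf{4}, 1999 (1994).

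\bibitem{Ufrecht} C.~Ufrecht and E.~Giese, \textit{Perturbative operator approach to high-precision light-pulse atom interferometry}, arXiv:2003.02042.

\bibitem{Dimopoulos} S.~Dimopoulos, P.~W.~Graham, J.~M.~Hogan and M.~A.~Kasevich, Phys. Rev. D \textbf{78}, 042003 (2008).

\bibitem{Werner23} M.~Werner, P.~K.~Schwartz, J.-N.~Kirsten-Siem\ss, N.~Gaaloul, D.~Giulini and K.~Hammerer, \textit{Atom interferometers in weakly curved spacetimes using Bragg diffraction and Bloch oscillations}, arXiv:2310.03719.

\bibitem{Roura} A.~Roura, \textit{Atom interferometer as a freely falling clock for time-dilation measurements}, arXiv:2402.11065.

\bibitem{Niehof} C.~Niehof, D.~Derr and E.~Giese, \textit{Finite-speed-of-light effects in atom interferometry: Diffraction mechanisms and resonance conditions}, arXiv:2505.02728.

\bibitem{Werner26} M.~Werner, A.~Alibabaei and N.~Gaaloul, \textit{Terrestrial gravitational wave detection with atom interferometers}, arXiv:2609.01227.

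\bibitem{LePoncin} C.~Le~Poncin-Lafitte, B.~Linet and P.~Teyssandier, Class. Quantum Grav. \textbf{21}, 4463 (2004).

\bibitem{Harte} A.~I.~Harte, \textit{Optics in a nonlinear gravitational plane wave}, arXiv:1502.03658.

\bibitem{Domenech} G.~Dom\`enech, S.~Pi and A.~Wang, \textit{Observable gravitational wave strain at second order}, arXiv:2512.15704.

\bibitem{SH26} H.~Swan and J.~M.~Hogan, \textit{Relativistically exact phase shifts for atom interferometers in flat spacetime}, arXiv:2607.10042.

\bibitem{SH25} H.~Swan and J.~M.~Hogan, \textit{Atom interferometer phase shear and spacetime sectional curvature}, arXiv:2508.21331.

\bibitem{Linet} B.~Linet and P.~Tourrenc, Can. J. Phys. \textbf{54}, 1129 (1976).

\bibitem{Stodolsky} L.~Stodolsky, Gen. Relativ. Gravit. \textbf{11}, 391 (1979).

\bibitem{Jaekel} M.-T.~Jaekel, B.~Lamine and S.~Reynaud, \textit{Phases and relativity in atomic gravimetry}, arXiv:1207.6030.

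\bibitem{Maxwell} G.~B.~Airy, Phil. Trans. R. Soc. Lond. \textbf{153}, 49 (1863); J.~C.~Maxwell, Trans. R. Soc. Edinburgh \textbf{26}, 1 (1870).

\bibitem{Koop} M.~J.~Koop and L.~S.~Finn, \textit{Gravitational wave detector response in terms of spacetime Riemann curvature}, arXiv:1310.2871.

\bibitem{Gonze} X.~Gonze, Phys. Rev. A \textbf{52}, 1086 (1995).

\bibitem{Glick} J.~Glick and T.~Kovachy, \textit{A semiclassical formalism for computing phase shifts in light-pulse atom interferometers with pulses of finite duration}, arXiv:2612.39917.

\end{thebibliography}

\end{document}
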